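\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathbf e}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\F}{\mathcal F}
\begin{document}
\title[The period of the exceptional Miyawaki lifting]{On the period of the exceptional Miyawaki lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Petersson norm of the Miyawaki type lifting from a pair of elliptic cusp forms to $\mathrm{GSpin}(2,10)$. We deduce an asymptotic formula for the norm of the restriction of the Ikeda type lifting on $E_{7,3}$ to $\SL_2\times\mathrm{Spin}(2,10)$.
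\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic problem about an explicit lifting of modular forms is to express its Petersson norm by $L$-values of the forms one starts from. Kim and Yamauchi \cite{KY2} have attached a cusp form on $\mathrm{GSpin}(2,10)$ to two elliptic cusp forms by pulling back a cusp form on the exceptional tube domain. This paper solves the problem for their lifting.

To state the results, let $\mathcal J_m$ be the space of hermitian matrices of size $m\leq 3$ over the definite Cayley algebra over $\Q$, and $\mathfrak T_m$ the tube domain of $Z\in\mathcal J_m\otimes\C$ with positive definite imaginary part. Fix an even integer $\ell\geq 20$ and normalized Hecke eigenforms
\[f\in S_{\ell-8}(\SL_2(\Z)),\qquad g\in S_\ell(\SL_2(\Z)).\]
The Ikeda type lifting $F_f$ of \cite{KY1} is a cusp form of weight $\ell$ on $\mathfrak T_3$. The Miyawaki type lifting is the cusp form of weight $\ell$ on $\mathfrak T_2$ defined by
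\[\F_{f,g}(Z)=\int_{\SL_2(\Z)\backslash\mathfrak T_1}F_f\left(\begin{pmatrix}Z&0\\0&\tau\end{pmatrix}\right)\overline{g(\tau)}\,y^{\ell-2}\,dx\,dy,\qquad\tau=x+iy.\]
Petersson products of elliptic cusp forms are taken with respect to $y^{-2}dx\,dy$. For a cusp form $\F$ of weight $\ell$ in several variables we write $\|\F\|^2$ for the mean value of $|\F(Z)|^2(\det\Im Z)^\ell$ on the arithmetic quotient. Our $L$-functions have center $\frac12$ and no archimedean factors.

\begin{theorem}\label{thm:1}
With this notation,
\[\frac{\|\F_{f,g}\|^2}{\La f,f\Ra\La g,g\Ra}
=\frac{\pi^{10}\,\Gamma(\ell-1)\Gamma(\ell-4)}{3\,(4\pi)^{2\ell}}\cdot
\frac{L(1,f\times g)\,L(4,f\times g)}{\zeta(4)\zeta(6)\zeta(8)\zeta(10)}.\]
\end{theorem}

This formula enables us to measure the mass of $F_f$ on the diagonal subdomain. Put
\[\mathcal N(f)=\bigl\|F_f|_{\mathfrak T_2\times\mathfrak T_1}\bigr\|^2\big/\|F_f\|^2.\]
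For a prime $p$ and $x\in[-2,2]$ let $L_p(s,f\times x)$ be the Euler factor of $L(s,f\times g)$ in which the normalized Hecke eigenvalue of $g$ is replaced by $x$. Set
\begin{align*}
A_p(f)&=\frac{1}{L_p(5,f,\Ad)L_p(9,f,\Ad)}\int_{-2}^2L_p(1,f\times x)L_p(4,f\times x)\,d\nu_p(x),\\
d\nu_p(x)&=\frac{p+1}{\pi}\cdot\frac{(1-x^2/4)^{1/2}\,dx}{(p^{1/2}+p^{-1/2})^2-x^2}.
\end{align*}

\begin{theorem}\label{thm:2}
There are absolute constants $C,\delta>0$ such that
\[\mathcal N(f)=C\prod_pA_p(f)+O(\ell^{-\delta})\]
uniformly in $f$. The numbers $\mathcal N(f)$ lie between two positive constants, but they have no limit as $\ell\to\infty$.
\end{theorem}

Theorem \ref{thm:1} is an exceptional counterpart of the formula which Ikeda \cite{I} conjectured for symplectic groups (see \cite{Ic,KK}). For the present lifting Kim and Yamauchi proved the nonvanishing \cite{KY3}, and Katsurada, Kim and Yamauchi \cite{KKY} computed the norm of the kernel $F_f$. Theorem \ref{thm:2} should be compared with the conjecture of Liu and Young \cite{LY} that the corresponding ratio for Saito-Kurokawa liftings tends to $2$. In the exceptional case we obtain the asymptotic behavior of each individual form unconditionally, and the analogue of that conjecture turns out to be false.

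The exceptional group enters the proof of Theorem \ref{thm:1} only through the Hecke eigenvalues and one Fourier coefficient of $\F_{f,g}$. This coefficient is a Bessel period, and it governs the Whittaker coefficient of the theta lift to $\Sp_4$. That relation goes back to Piatetski-Shapiro and Soudry and to Furusawa \cite{F}. The idea of combining it with the Rallis inner product formula and the Lapid-Mao formula is due to Furusawa and Morimoto \cite{FM1}; see also \cite{HK} for special periods of nontempered representations. We determine the archimedean constant by an $L^2$ argument in the spirit of \cite{GG}, which needs no explicit Whittaker function.

\section{Preliminaries}

\subsection{Notation}

Put $\e(z)=e^{2\pi iz}$. Let $\psi$ be the character of $\A/\Q$ whose restriction to $\R$ is $\e$. For the algebraic groups $\mathcal G$ occurring below we put $[\mathcal G]=\mathcal G(\Q)\backslash\mathcal G(\A)$ and normalize the Haar measure so that $[\mathcal G]$ has volume $1$. We write $\rho$ for right translation.

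\subsection{The orthogonal group}

The determinant is a quadratic form $Q$ of signature $(1,9)$ on $V_0=\mathcal J_2$. The matrices over Coxeter's maximal order form an even unimodular lattice $L_0$. Put
\[L=\Z e\oplus L_0\oplus\Z e',\qquad V=L\otimes\Q,\qquad Q(re+y+r'e')=rr'+Q(y),\]
and $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $H=\OO(V)$ and $K=\prod_p\OO(L_p)$. We denote by $v\in L_0$ the identity matrix. Then $Q(v)=1$ and $(v,Z)=\tr Z$.

Put $z(Z)=e'+Z-Q(Z)e$ for $Z\in\mathfrak T_2$. A subgroup $H(\R)^+$ of index two in $H(\R)$ acts on $\mathfrak T_2$ by $hz(Z)=j(h,Z)z(hZ)$. The stabilizer of $iv$ is $\SO(2)\times\OO(10)$, and $H(\A)=H(\Q)H(\R)^+K$. We write $\OO^+(L)$ and $\SO^+(L)$ for the intersections of $\OO(L)$ and $\SO(L)$ with $H(\R)^+$.

For $x\in V_0$ let $n(x)\in H$ be the translation $Z\mapsto Z+x$. It fixes $e$ and sends $y\in V_0$ to $y-(x,y)e$. Let $H_v$ be the orthogonal group of the complement of $v$ in $V_0$. Put
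\[R=\{n(x)o\mid x\in V_0,\ o\in H_v\},\qquad R'=\{n(x)o\in R\mid (x,v)=0\},\]
and $\chi(n(x)o)=\psi((x,v))$. Define a function $w$ on $H(\R)$ by
\[w(h)=j(h,iv)^{-\ell}\,\e\bigl((v,h(iv))\bigr)\qquad(h\in H(\R)^+)\]
and by $w=0$ outside $H(\R)^+$. It satisfies $w(rh)=\chi(r)w(h)$ for $r\in R(\R)$.

\subsection{The Weil representation}

Let $G=\Sp_4$ be the symplectic group of rank $2$. We write elements of its Siegel parabolic subgroup as $\mathbf n(b)\mathbf m(\alpha)$ with $b\in\mathrm{Sym}_2$ and $\alpha\in\mathrm{GL}_2$. The Weil representation $\omega$ of $G\times H$ on Schwartz functions of $x=(x_1,x_2)\in V^2$ is given by
\begin{align*}
\omega(h)\phi(x)&=\phi(h^{-1}x),\qquad \omega(\mathbf m(\alpha))\phi(x)=|\det\alpha|^6\phi(x\alpha),\\
\omega(\mathbf n(b))\phi(x)&=\psi\bigl(b_{11}Q(x_1)+b_{12}(x_1,x_2)+b_{22}Q(x_2)\bigr)\phi(x).
\end{align*}
Put $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The maximal unipotent subgroup $U=\{\mathbf n(b)\mathbf m(u_t)\}$ carries the generic character $\psi_U=\psi(b_{22}+t)$. On $U(\R)$ we use the Lebesgue measure in these coordinates.

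Let $\Omega\subset V^2$ be the set of linearly independent pairs. The map
\[x\mapsto(Q(x_1),(x_1,x_2),Q(x_2))\]
is a submersion from $\Omega$ to the affine $3$-space. Over each local field the self-dual measures therefore induce an $H$-invariant measure $\mu_T$ on the fiber $X_T$ over $T$. We omit the subscript when $T=(0,0,1)$. By Witt's theorem $h\mapsto h^{-1}x_0$ identifies $R'\backslash H$ with $X$, where $x_0$ is the pair consisting of $e$ and $v$. Note that
\begin{equation}\label{eq:shift}
x_0u_t=n_t^{-1}x_0,\qquad n_t=n(tv/2),\qquad\chi(n_t)=\psi(t).
\end{equation}
Since $\SO(V)$ and the identity component of $H_v$ both have Tamagawa number $2$, the quotient measure on $R'(\A)\backslash H(\A)=X(\A)$ is the product of the local measures $\mu$ (cf.\ \cite{W}).

\section{The Miyawaki type lifting}

We abbreviate $\F=\F_{f,g}$. Let $\alpha_p^{\pm1}$ and $\beta_p^{\pm1}$ be the Satake parameters of $f$ and $g$. They have absolute value $1$.

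\begin{proposition}[\cite{KY2,KY3}]\label{prop:KY}
The form $\F$ is a nonzero cuspidal Hecke eigenform of weight $\ell$ for $\SO^+(L)$. The eigenvalues of its Satake parameter in $\SO_{12}(\C)$ are
\[(\alpha_p\beta_p)^{\pm1},\quad(\alpha_p\beta_p^{-1})^{\pm1},\quad 1,\quad 1,\quad p^{\pm1},\quad p^{\pm2},\quad p^{\pm3}.\]
\end{proposition}

Let $a$ be the coefficient of $\e(\tr Z)$ in $\F$. We repeat its computation from \cite{KY3} in our normalization.

\begin{lemma}\label{lem:a}
$a=\Gamma(\ell-1)(4\pi)^{1-\ell}L(4,f\times g)/\zeta(8)>0$.
\end{lemma}

\begin{proof}
Consider an integral matrix in $\mathcal J_3$ with upper left block $v$ and last column $(y_1,y_2,m)$. It is integrally equivalent to $\mathrm{diag}[1,1,m']$, where $m'=m-y_1\bar y_1-y_2\bar y_2$. The Fourier coefficient of $F_f$ at this matrix is the $m'$th coefficient of $f$. The theta series of Coxeter's order is $E_4$. Hence the coefficient of $\e(\tr Z)$ in the restriction of $F_f$ is $fE_4^2=fE_8$, and $a=\La fE_8,g\Ra$. Unfolding $E_8$ gives the formula.
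\end{proof}

Write $\F=\F^++\F^-$, where $\F^+$ is invariant under $\OO^+(L)$ and $\F^-$ transforms by $\det$. As $v$ is fixed by a reflection of $L_0$, the coefficient of $\e(\tr Z)$ in $\F^+$ is $a$. We regard $\F^\pm$ as functions on $H(\Q)\backslash H(\A)/K$, whose values at $h\in H(\R)^+$ are
\[\F^+(h(iv))j(h,iv)^{-\ell},\qquad\det(h)\,\F^-(h(iv))j(h,iv)^{-\ell}.\]
Both are lowest weight vectors, and they have the same eigenvalues for the spherical Hecke algebras of $H(\Q_p)$. Thus $\F^+$ generates an irreducible cuspidal representation $\Pi$. If $\F^-\neq0$, then it generates a cuspidal representation
\begin{equation}\label{eq:minus}
\Pi^-\simeq(\Pi_\infty\otimes\det)\otimes\bigotimes\nolimits'_p\Pi_p.
\end{equation}
The representation $\Pi_\infty$ is induced from the holomorphic discrete series of $H(\R)^+$ of scalar weight $\ell$. It is integrable because $\ell>18$, and its infinitesimal character is $(\ell-5,4,3,2,1,0)$.

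\section{Whittaker coefficients of theta lifts}

\subsection{The global case}

Given $\phi\in\mathcal S(V(\R)^2)$, let $\Phi$ be its product with the characteristic function of $\prod_pL_p^2$. Put
\[\Theta_\phi(g_1,h)=\sum_{x\in V^2}\omega(g_1,h)\Phi(x),\qquad
\theta(\phi)(g_1)=\int_{[H]}\Theta_\phi(g_1,h)\overline{\F^+(h)}\,dh.\]
For an automorphic form $\varphi$ on $G(\A)$ set $W(\varphi)=\int_{[U]}\varphi\,\overline{\psi_U}\,du$. We view $w$ as a function on $X(\R)$ and put
\[I(\phi)=\int_{X(\R)}\phi\,\overline w\,d\mu.\]

\begin{lemma}\label{lem:W}
$W(\theta(\phi))=a\,I(\phi)/(\zeta(6)\zeta(10))$.
\end{lemma}

\begin{proof}
Integration over $b$ leaves the pairs $x$ with $Q(x_1)=(x_1,x_2)=0$ and $Q(x_2)=1$. Those with $x_1=0$ are fixed by $u_t$, so that the integration over $t$ kills them. The remaining pairs form $X(\Q)$. Unfolding and \eqref{eq:shift} give
\begin{align*}
W(\theta(\phi))&=\int_{R'(\A)\backslash H(\A)}\Phi(h^{-1}x_0)\overline{B(h)}\,dh,\\
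B(h)&=\int_{[R]}\F^+(rh)\overline{\chi(r)}\,dr.
\end{align*}

Fix $p$. The set of $x\in X(\Q_p)\cap L_p^2$ with $x_1\in pL_p$ is stable under $u_t$ for $t\in p^{-1}\Z_p$. This substitution preserves $\mu$ and multiplies $B$ by $\psi(t)$. The set consequently contributes zero. The other pairs in $X(\Q_p)\cap L_p^2$ are linearly independent modulo $p$ and constitute the $\OO(L_p)$-orbit of $x_0$. Counting them modulo $p$, first $x_1$ and then $x_2$, we find that the orbit has measure
\[p^{-21}(p^6-1)(p^5+1)\cdot p(p^9-p^4)=(1-p^{-6})(1-p^{-10}).\]

It remains to know $B$ on $H(\R)$. Up to the sign of the form, the complement of $v$ in $L_0$ is the root lattice $E_8\oplus A_1$. It is alone in its genus and has discriminant group of order $2$. Hence
\[H_v(\A)=H_v(\Q)H_v(\R)(H_v(\A)\cap K).\]
The Fourier coefficient of $\F^+$ along $n(V_0)$ with respect to $\chi$ equals $aw$ on $H(\R)$, and $w$ is left invariant under $H_v(\R)$. Thus $B=aw$ on $H(\R)$.
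\end{proof}

\subsection{The archimedean case}

In this subsection we write $G$, $H$, $R$, $U$, $V$, $X$, $\Omega$ for the sets of real points. We give $R\backslash H$ the quotient of $\mu$ by $dt$ and put
\[\gamma=\int_{R\backslash H}|w(h)|^2\,dh.\]

\begin{lemma}\label{lem:gamma}
$\gamma=\dfrac{\pi^{10}}{24}\,(4\pi)^{10-2\ell}\,\Gamma(\ell-5)\Gamma(\ell-9)$.
\end{lemma}

\begin{proof}
Put $z_0=z(iv)=e+e'+iv$. We identify $V$ with $\C\oplus\R^{10}$ by coordinates $(\xi,\eta)$ such that $\xi=(x,z_0)/\sqrt2$ and $2Q(x)=|\xi|^2-|\eta|^2$. The self-dual measure is the Lebesgue measure. For a point of $X$ put $r=|\xi_1|^2$ and $\xi_2=(s+iy)\xi_1$. Then $u_t$ translates $s$ by $t$, and
\[|w|^2=(2r)^{-\ell}e^{-4\pi y}\quad(y>0),\qquad w=0\quad(y<0).\]
The equations of $X$ prescribe the Gram matrix $S$ of $\eta_1,\eta_2$, and $\det S=r^2y^2-2r$. By Wishart's formula the image of $d\eta_1d\eta_2$ in the coordinates $(S_{11}/2,S_{12},S_{22}/2)$ has density $c(\det S)^{7/2}$ on the positive cone, where
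\[c=\frac{4\pi^{10}}{\sqrt\pi\,\Gamma(5)\Gamma(9/2)}.\]
After integration over the argument of $\xi_1$ the measure $d\xi_1d\xi_2$ becomes $\pi r\,dr\,ds\,dy$. Substituting $r=2u/y^2$, we get
\begin{align*}
\gamma&=\pi c\,2^{9-2\ell}\int_1^\infty u^{9/2-\ell}(u-1)^{7/2}\,du\int_0^\infty y^{2\ell-11}e^{-4\pi y}\,dy\\
&=\pi c\,2^{9-2\ell}\,\frac{\Gamma(9/2)\Gamma(\ell-9)}{\Gamma(\ell-9/2)}\cdot\frac{\Gamma(2\ell-10)}{(4\pi)^{2\ell-10}}.
\end{align*}
The duplication formula finishes the proof.
\end{proof}

Let $\kappa\in L^1(H)$ be the complex conjugate of the matrix coefficient of a unit lowest weight vector of $\Pi_\infty$, multiplied by the formal degree. In every unitary representation of $H$ it acts as the orthogonal projection $P$ onto the space of lowest weight vectors of the copies of $\Pi_\infty$.

\begin{lemma}\label{lem:arch}
\begin{enumerate}
\item The $\Pi_\infty$-isotypic subspace of $L^2(V^2)$ is of the form $\sigma_\infty\hat\otimes\,\Pi_\infty$, where $\sigma_\infty$ is a discrete series representation of $G$ with infinitesimal character $(\ell-5,4)$. It is also the $\sigma_\infty$-isotypic subspace.
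\item For $\phi\in C_c^\infty(\Omega)$,
\[\int_U\La\omega(u)P\phi,\phi\Ra\overline{\psi_U(u)}\,du=\gamma^{-1}|I(\phi)|^2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Howe duality \cite{H} the isotypic subspace is either zero or $\sigma_\infty\hat\otimes\,\Pi_\infty$ with $\sigma_\infty$ irreducible, and in the second case it is the $\sigma_\infty$-isotypic subspace. Since $\dim V>8$, matrix coefficients of Schwartz functions are integrable on $G$. Thus $\omega|_G$ is contained in a multiple of the regular representation, and $\sigma_\infty$ is square integrable. Its infinitesimal character is given by \cite{P}. Smooth matrix coefficients of $\sigma_\infty$ belong to the Harish-Chandra Schwartz space. The integral in (2) is therefore absolutely convergent in either case. As $I$ does not vanish on $C_c^\infty(\Omega)$, it suffices to prove (2).

The function $b\mapsto\La\omega(\mathbf n(b)\mathbf m(u_t))P\phi,\phi\Ra$ is the Fourier transform of
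\[J_t(T)=\int_H\kappa(h)\int_{X_T}\phi(h^{-1}xu_t)\overline{\phi(x)}\,d\mu_T(x)\,dh.\]
This function of $T$ has compact support, and it is continuous by dominated convergence. Fourier inversion applies for almost all $t$ and turns the left hand side of (2) into $\int_\R J_t(0,0,1)\e(-t)\,dt$. Put
\[\phi^\flat(h)=\int_\R\phi(h^{-1}x_0u_t)\e(-t)\,dt.\]
By \eqref{eq:shift} it is a compactly supported element of $L^2(R\backslash H,\chi)$, and
\[\int_\R J_t(0,0,1)\e(-t)\,dt=\int_H\kappa(h)\La\rho(h)\phi^\flat,\phi^\flat\Ra\,dh=\La P\phi^\flat,\phi^\flat\Ra.\]
To justify the interchange, replace $\kappa$, $\phi$ and $\e$ by their absolute values. The resulting integral is finite by the Cauchy-Schwarz inequality in $L^2(R\backslash H)$.

On $H(\R)^+$ and on its complement, a lowest weight vector in $L^2(R\backslash H,\chi)$ is given by a holomorphic function on $\mathfrak T_2$. Equivariance under translations forces these two functions to be multiples of $\e(\tr Z)$ and $\e(-\tr Z)$ respectively. The second is not square integrable. The first corresponds to $w$, which is square integrable and generates $\Pi_\infty$. Thus $P$ projects onto $\C w$. Since $\La\phi^\flat,w\Ra=I(\phi)$, we obtain (2).
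\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\subsection{The theta lift to $\Sp_4$}

Let $\sigma$ be the global theta lift of $\Pi$ to $G(\A)$. It is nonzero and $\psi_U$-generic by Lemmas \ref{lem:a} and \ref{lem:W}.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item $\F^-=0$.
\item The representation $\sigma$ is irreducible and cuspidal, and its theta lift to $H(\A)$ is $\Pi$. Its real component is the representation $\sigma_\infty$ of Lemma \ref{lem:arch}. It is unramified at all primes, and
\begin{align*}
L(s,\sigma,\mathrm{std})&=\zeta(s)L(s,f\times g),\\
L(s,\sigma,\Ad)&=L(s,f,\Ad)L(s,g,\Ad)L(s,f\times g).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following theorem \cite[Theorem 1.1]{GJS}: if the partial standard $L$-function of a cuspidal representation of $\OO(V)(\A)$ has a pole at $\frac12\dim V-j>0$, then its twist by some automorphic sign character has a nonzero theta lift to the symplectic group of rank $j$. An automorphic sign character is $\det$ at an even number of places and trivial elsewhere.

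Suppose that $\F^-\neq0$. Proposition \ref{prop:KY} shows that the standard $L$-function of $\Pi^-$ has a pole at $s=4$. Hence some twist $\Pi^-\otimes\epsilon$ lifts to $G$. Every local component of $\Pi$ lifts to $G$. Its twist by $\det$ does not, because the ranks of the two first occurrences add up to $12$ by the conservation relation \cite{SZ}. In view of \eqref{eq:minus}, the character $\epsilon$ is nontrivial exactly at the real place, which is impossible.

If $\Pi$ had a nonzero lift to $\SL_2$, then its Satake parameters would have the eigenvalue $p^4$ by the unramified correspondence. This is not the case, and so $\sigma$ is cuspidal by the tower property \cite{R}. A cuspidal theta lift of an irreducible cuspidal representation is irreducible and lifts back to that representation \cite{M}. Lemma \ref{lem:W} provides a nonzero unramified vector. The Satake parameter of $\sigma_p$ is obtained from that of $\Pi_p$ by removing $p^{-3},p^{-2},\dots,p^3$, which gives the two $L$-functions.
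\end{proof}

\subsection{Two global formulas}

We give $G(\R)$ the measure defined by a Chevalley basis. The corresponding volume of $\prod_pG(\Z_p)$ is $(\zeta(2)\zeta(4))^{-1}$. We realize $\sigma_\infty$ and $\Pi_\infty$ on the unramified vectors of $\sigma$ and $\Pi$, equipped with the Petersson products. For a smooth vector $\varphi\in\sigma_\infty$ put
\[\theta'(\varphi,\phi)(h)=\int_{[G]}\Theta_\phi(g_1,h)\overline{\varphi(g_1)}\,dg_1.\]

\begin{proposition}\label{prop:known}
For every such $\varphi$ and every $\phi\in\mathcal S(V(\R)^2)$,
\begin{align}
\|\theta'(\varphi,\phi)\|^2&=\frac{L(4,\sigma,\mathrm{std})}{\prod_{i=1}^5\zeta(2i)}\int_{G(\R)}\La\omega(g_1)\phi,\phi\Ra\overline{\La\rho(g_1)\varphi,\varphi\Ra}\,dg_1,\label{eq:R}\\
|W(\varphi)|^2&=\frac{\zeta(2)\zeta(4)}{2L(1,\sigma,\Ad)}\int_{U(\R)}\La\rho(u)\varphi,\varphi\Ra\overline{\psi_U(u)}\,du.\label{eq:LM}
\end{align}
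\end{proposition}

\begin{proof}
The first identity is the Rallis inner product formula \cite{Li}. Since $\dim V>10$, it rests on Weil's original Siegel-Weil formula \cite{W}. The unramified doubling integral is the volume of $G(\Z_p)$ times
\[L(4,\sigma_p,\mathrm{std})/(\zeta_p(6)\zeta_p(8)\zeta_p(10)).\]

The second identity is the conjecture of Lapid and Mao \cite{LM} for a component group of order $2$. It is proved for generic cuspidal representations of $\mathrm{GSp}_4$ in \cite{FM2}; see \cite{LMM} for symplectic groups. We apply it to the generic theta lift $\Sigma$ of $f\otimes g$ from $\mathrm{GSO}(2,2)$ to $\mathrm{PGSp}_4$. This representation is unramified at all primes and has the same standard Satake parameters as $\sigma$. The restriction of $\Sigma_\infty$ to $G(\R)$ is the sum of the two generic discrete series with infinitesimal character $(\ell-5,4)$. A discrete automorphic representation of $G(\A)$ with generic parameter has multiplicity one \cite[\S1.5]{A}. Therefore $\varphi$ is the restriction of an unramified vector of $\Sigma$. Restriction preserves $W$. It also preserves the Petersson products of unramified vectors, since for both groups these are mean values over $G(\Z)\backslash G(\R)$.
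\end{proof}

We also need the formal degree $d$ of $\sigma_\infty$. By Harish-Chandra's formula, a discrete series with infinitesimal character $(\lambda_1,\lambda_2)$ has formal degree $c_0|\lambda_1\lambda_2(\lambda_1^2-\lambda_2^2)|$. For large even $k$, the dimension of $S_k(G(\Z))$ is asymptotic to $2\zeta(2)\zeta(4)$ times the formal degree for $(k-1,k-2)$. It is also asymptotic to $k^3/8640$ by Igusa's structure theorem. Hence $c_0=(2\pi)^{-6}$ and
\begin{equation}\label{eq:d}
d=4(2\pi)^{-6}(\ell-1)(\ell-5)(\ell-9).
\end{equation}

\subsection{End of the proof}

Let $q:L^2(V(\R)^2)\to\sigma_\infty\hat\otimes\,\Pi_\infty$ be the orthogonal projection furnished by Lemma \ref{lem:arch}(1). Uniqueness in the Howe correspondence \cite{H} gives a scalar $\lambda$ such that
\[\int_{[G]}\int_{[H]}\Theta_\phi(g_1,h)\overline{\varphi(g_1)\F'(h)}\,dh\,dg_1=\lambda\La q\phi,\varphi\otimes\F'\Ra\]
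for all Schwartz functions $\phi$ and all smooth $\varphi\in\sigma_\infty$ and $\F'\in\Pi_\infty$. Write $q_\varphi\phi\in\Pi_\infty$ and $q_\F\phi\in\sigma_\infty$ for the contractions of $q\phi$ with $\varphi$ and with $\F$. Lemma \ref{lem:sigma} shows that
\[\theta'(\varphi,\phi)=\lambda\,q_\varphi\phi,\qquad\theta(\phi)=\lambda\,q_\F\phi.\]
By the Schur orthogonality relations the integral in \eqref{eq:R} is $d^{-1}\|q_\varphi\phi\|^2$. It follows that
\[|\lambda|^2=\frac{L(4,\sigma,\mathrm{std})}{d\prod_{i=1}^5\zeta(2i)}.\]

Take $\phi\in C_c^\infty(\Omega(\R))$ with $I(\phi)\neq0$. Since $P$ projects onto $\sigma_\infty\otimes\C\F$, we have
\[\La\rho(u)q_\F\phi,q_\F\phi\Ra=\|\F\|^2\La\omega(u)P\phi,\phi\Ra.\]
Apply \eqref{eq:LM} to $\theta(\phi)$. We evaluate the left hand side by Lemma \ref{lem:W} and the right hand side by Lemma \ref{lem:arch}(2). After cancelling $|I(\phi)|^2$, we are left with
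\[\frac{a^2}{\zeta(6)^2\zeta(10)^2}=\frac{\zeta(2)\zeta(4)}{2L(1,\sigma,\Ad)}\cdot\frac{|\lambda|^2\|\F\|^2}{\gamma}.\]
In other words,
\begin{equation}\label{eq:main}
\|\F\|^2=\frac{2\zeta(8)\,d\gamma\,a^2}{\zeta(4)\zeta(6)\zeta(10)}\cdot\frac{L(1,f,\Ad)L(1,g,\Ad)L(1,f\times g)}{L(4,f\times g)}.
\end{equation}
Lemma \ref{lem:gamma} and \eqref{eq:d} give
\[d\gamma=\frac{\pi^4}{384}(4\pi)^{10-2\ell}(\ell-1)\Gamma(\ell-4)\Gamma(\ell-8).\]
For a normalized eigenform $f'$ of weight $k$, Rankin's formula reads
\begin{equation}\label{eq:Rankin}
L(1,f',\Ad)=\frac{\pi(4\pi)^k}{2\Gamma(k)}\La f',f'\Ra.
\end{equation}
Inserting these values and Lemma \ref{lem:a} into \eqref{eq:main}, we obtain Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:2}}

\subsection{Reduction to a first moment}

Let $\mathcal B$ be the basis of normalized eigenforms of $S_\ell(\SL_2(\Z))$. Then $|\mathcal B|=\ell/12+O(1)$. The restriction of $F_f$ is $\sum_{g\in\mathcal B}\F_{f,g}(Z)g(\tau)/\La g,g\Ra$, whence
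\[\bigl\|F_f|_{\mathfrak T_2\times\mathfrak T_1}\bigr\|^2=\frac3\pi\sum_{g\in\mathcal B}\frac{\|\F_{f,g}\|^2}{\La g,g\Ra}>0.\]
We may assume that $\ell$ is large. The main theorem of \cite{KKY} says that
\[\|F_f\|^2=C_1(4\pi)^{-3\ell}\,\Gamma(\ell)\Gamma(\ell-4)\Gamma(\ell-8)\prod_{i\in\{1,5,9\}}L(i,f,\Ad)\]
with an absolute constant $C_1>0$. By Theorem \ref{thm:1} and \eqref{eq:Rankin} there is an absolute constant $C>0$ such that
\begin{equation}\label{eq:N}
\mathcal N(f)=\frac{12C}{\ell-1}\sum_{g\in\mathcal B}\frac{L(1,f\times g)L(4,f\times g)}{L(5,f,\Ad)L(9,f,\Ad)}.
\end{equation}
We denote the normalized Hecke eigenvalues by $\lambda_f(m)$ and $\lambda_g(m)$. They are $O(m^\varepsilon)$ by Deligne's theorem, and
\[L(s,f\times g)=\zeta(2s)\sum_{m\geq1}\lambda_f(m)\lambda_g(m)m^{-s}.\]

\begin{lemma}\label{lem:trunc}
For $1\leq Y\leq\ell$ and $\varepsilon>0$,
\[\frac1{|\mathcal B|}\sum_{g\in\mathcal B}\Bigl|L(1,f\times g)-\zeta(2)\sum_{m\leq Y}\frac{\lambda_f(m)\lambda_g(m)}{m}\Bigr|^2\ll_\varepsilon\ell^\varepsilon\bigl(Y^{-1}+\ell^{-2/15}\bigr).\]
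\end{lemma}

\begin{proof}
The function $L(s,f\times g)$ is entire, with gamma factor
\[(2\pi)^{-2s}\Gamma(s+\ell-5)\Gamma(s+4).\]
The convexity bound is $L(\frac12+it,f\times g)\ll\ell^{1/2+\varepsilon}(1+|t|)^2$. Put $M=\ell^{6/5}$. Shifting the contour of $\int L(1+s,f\times g)\Gamma(s)M^s\,ds$ to $\Re s=-\frac12$, we get
\[L(1,f\times g)=\sum_{r,m\geq1}\frac{\lambda_f(m)\lambda_g(m)}{r^2m}e^{-r^2m/M}+O(\ell^{-1/10+\varepsilon}).\]
Up to this error, the difference in the lemma is $\sum_mc_m\lambda_g(m)$, where $c_m$ does not depend on $g$ and
\[c_m\ll m^{\varepsilon-1}(m/M)^{1/2}\quad(m\leq Y),\qquad c_m\ll m^{\varepsilon-1}e^{-m/M}\quad(m>Y).\]
In the Petersson formula we estimate the Kloosterman sums trivially and use the bounds $J_\nu(y)\ll\nu^{-1/3}$ and $|J_\nu(y)|\leq(ey/2\nu)^\nu$ for Bessel functions. The result is
\[\frac{2\pi^2}{\ell-1}\sum_{g\in\mathcal B}\frac{\lambda_g(m)\lambda_g(n)}{L(1,g,\Ad)}=\delta_{m,n}+O\bigl(\ell^{-1/3}(1+\sqrt{mn}/\ell)\bigr).\]
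Since $0<L(1,g,\Ad)\ll\ell^\varepsilon$, the mean square of $\sum_mc_m\lambda_g(m)$ is
\[\ll\ell^\varepsilon\bigl(Y^{-1}+\ell^{-1/3}+M\ell^{-4/3}\bigr).\qedhere\]
\end{proof}

\subsection{The main term}

Let $Y=\ell^\eta$ with a small fixed $\eta>0$. The values $L(4,f\times g)$ are bounded, and truncating their Dirichlet series at $Y$ causes an error $O(Y^{-2})$. By Lemma \ref{lem:trunc}, the mean of $L(1,f\times g)L(4,f\times g)$ agrees, up to a negative power of $\ell$, with
\[\zeta(2)\zeta(8)\sum_{m,n\leq Y}\frac{\lambda_f(m)\lambda_f(n)}{mn^4}\cdot\frac1{|\mathcal B|}\sum_{g\in\mathcal B}\lambda_g(m)\lambda_g(n).\]
The product $\lambda_g(m)\lambda_g(n)$ is a polynomial in the $\lambda_g(p)$. Let $\nu(m,n)$ be its integral with respect to $\prod_p\nu_p$. The Eichler-Selberg trace formula shows that the inner mean is $\nu(m,n)+O((mn)^A/\ell)$ for an absolute constant $A$ (see \cite{S}). The total error is admissible if $\eta$ is small.

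The number $\nu(m,n)$ is $O((mn)^\varepsilon)$ and vanishes unless $mn$ is a square. We can thus extend the sum to all $m,n$ with an error $O(Y^{-1/2+\varepsilon})$. The completed expression converges absolutely and factors as
\[\prod_p\int_{-2}^2L_p(1,f\times x)L_p(4,f\times x)\,d\nu_p(x).\]
Together with \eqref{eq:N}, this proves the asymptotic formula.

\subsection{Failure of convergence}

The factor $A_p(f)$ is a positive continuous function of $\lambda_f(p)\in[-2,2]$. Since $\nu(p^2,1)=p^{-1}$, we have
\[A_p(f)=(1-p^{-2})^{-1}\bigl(1+(\lambda_f(p)^2-1)p^{-3}+O(p^{-5})\bigr)\]
uniformly. The Euler product therefore converges uniformly in $f$ and lies between two positive constants. The same is then true of $\mathcal N(f)$.

Fix a prime $p$ so large that $A_p$ takes different values at $\lambda_f(p)=0$ and $\lambda_f(p)=2$. Let $\varrho\neq1$ be their ratio. For any finite set $\mathcal P$ of primes containing $p$, the tuples $(\lambda_f(p'))_{p'\in\mathcal P}$ become equidistributed with respect to $\prod_{p'\in\mathcal P}\nu_{p'}$ as the weight grows \cite{S}. This measure has full support. In every large weight there are consequently two eigenforms $f$ and $f'$ whose eigenvalues at $p$ are close to $0$ and $2$, and whose eigenvalues at the other primes of $\mathcal P$ are close to each other. Enlarging $\mathcal P$, we make $\mathcal N(f)/\mathcal N(f')$ arbitrarily close to $\varrho$. Hence $\mathcal N(f)$ has no limit, and the proof of Theorem \ref{thm:2} is complete.

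\begin{thebibliography}{LMM}
\bibitem[A]{A} J. Arthur, \emph{The endoscopic classification of representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.
\bibitem[F]{F} M. Furusawa, On the theta lift from $\SO_{2n+1}$ to $\widetilde{\Sp}_n$, J. Reine Angew. Math. 466 (1995).
\bibitem[FM1]{FM1} M. Furusawa and K. Morimoto, Refined global Gross-Prasad conjecture on special Bessel periods and B\"ocherer's conjecture, J. Eur. Math. Soc. 23 (2021).
\bibitem[FM2]{FM2} M. Furusawa and K. Morimoto, On the Gross-Prasad conjecture with its refinement for $(\SO(5),\SO(2))$ and the generalized B\"ocherer conjecture, Compos. Math. 160 (2024).
\bibitem[GG]{GG} W. T. Gan and R. Gomez, A conjecture of Sakellaridis-Venkatesh on the unitary spectrum of spherical varieties, Progr. Math. 257, 2014.
\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, Poles of $L$-functions and theta liftings for orthogonal groups, J. Inst. Math. Jussieu 8 (2009).
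\bibitem[HK]{HK} J. Haan and S. Kwon, Special periods and some non-tempered cases of the Gan-Gross-Prasad conjecture, arXiv:2605.04389.
\bibitem[H]{H} R. Howe, Transcending classical invariant theory, J. Amer. Math. Soc. 2 (1989).
\bibitem[Ic]{Ic} A. Ichino, Pullbacks of Saito-Kurokawa lifts, Invent. Math. 162 (2005).
\bibitem[I]{I} T. Ikeda, Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture, Duke Math. J. 131 (2006).
\bibitem[KK]{KK} H. Katsurada and H. Kawamura, Ikeda's conjecture on the period of the Duke-Imamo\u{g}lu-Ikeda lift, Proc. London Math. Soc. 111 (2015).
\bibitem[KKY]{KKY} H. Katsurada, H. H. Kim and T. Yamauchi, Period of the Ikeda type lift for $E_{7,3}$, arXiv:2011.00284.
\bibitem[KY1]{KY1} H. H. Kim and T. Yamauchi, Cusp forms on the exceptional group of type $E_7$, Compos. Math. 152 (2016).
\bibitem[KY2]{KY2} H. H. Kim and T. Yamauchi, Miyawaki type lift for $\mathrm{GSpin}(2,10)$, Math. Z. 288 (2018); arXiv:1509.00523.
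\bibitem[KY3]{KY3} H. H. Kim and T. Yamauchi, Non-vanishing of Miyawaki type lift, arXiv:1807.06791.
\bibitem[LM]{LM} E. Lapid and Z. Mao, A conjecture on Whittaker-Fourier coefficients of cusp forms, J. Number Theory 146 (2015).
\bibitem[LMM]{LMM} E. Lapid, Z. Mao and K. Morimoto, Whittaker coefficients of cuspidal representations of symplectic and even orthogonal groups, arXiv:2612.17567.
\bibitem[Li]{Li} J.-S. Li, Non-vanishing theorems for the cohomology of certain arithmetic quotients, J. Reine Angew. Math. 428 (1992).
\bibitem[LY]{LY} S.-C. Liu and M. P. Young, Growth and nonvanishing of restricted Siegel modular forms arising as Saito-Kurokawa lifts, Amer. J. Math. 136 (2014).
\bibitem[M]{M} C. M\oe glin, Quelques propri\'et\'es de base des s\'eries th\'eta, J. Lie Theory 7 (1997).
\bibitem[P]{P} T. Przebinda, The duality correspondence of infinitesimal characters, Colloq. Math. 70 (1996).
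\bibitem[R]{R} S. Rallis, On the Howe duality conjecture, Compos. Math. 51 (1984).
\bibitem[S]{S} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$, J. Amer. Math. Soc. 10 (1997).
\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, Conservation relations for local theta correspondence, J. Amer. Math. Soc. 28 (2015).
\bibitem[W]{W} A. Weil, Sur la formule de Siegel dans la th\'eorie des groupes classiques, Acta Math. 113 (1965).
\end{thebibliography}
\end{document}
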